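\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}
\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\spi}{s\pi}

\title{Counterexamples and Optimal Decay Rates\\for Stable Characters of Word-Random Permutations}
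\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a word of primitivity rank $\pi(w)$ in a free group, and
evaluate $w$ at independent uniform elements of $S_n$. We study the mean
of an irreducible character whose Young diagram has a fixed tail of $m$
boxes below the first row. Hanany and Puder conjectured that this mean is
$O(n^{-m(\pi(w)-1)})$. We disprove the conjecture for every $m\ge2$ and
every finite primitivity rank at least three. Our simplest counterexample
is $(x^2y^2)^2zxz^{-1}$. We also determine the correct exponent: when
$2\le\pi(w)<\infty$, the mean is $O(n^{-(m+\pi(w)-2)})$, and this order is
attained for all values of $m$ and $\pi(w)$. The counterexamples come from
an exact formula, obtained by decomposing a tensor square and applying the
Frobenius--Schur identity, in which the nontrivial constituent of least
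degree dominates. The same words disprove Wilton's conjecture that the
stable primitivity rank equals $\pi(w)-1$. A variant disproves the
Hanany--Puder bound for unitary, orthogonal, symplectic, and finite
general linear groups.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A word in independent uniform permutations need not be uniform. Its
number of fixed points has a small bias, whose order is set by an
algebraic invariant of the word. For a character that follows $m$ points
at once, it is natural to expect this small factor to appear $m$ times.
We will see that most of it may appear only once, and we will find the
order that holds in general.

Let $F$ be a finitely generated free group. An element of a free group is
\emph{primitive} if it belongs to a basis. Puder's \emph{primitivity rank}
$\pi(w)$ is the least rank of a subgroup of $F$ containing $w$ as a
non-primitive element \cite{Puder}. It is infinite when $w$ is primitive
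in $F$, and at most $\rk F$ otherwise. The values $0$ and $1$ correspond
to the identity and to nontrivial proper powers. For a class function
$\chi$ on a compact group, write $\Ee_w[\chi]$ for the mean of $\chi(w)$
when the generators are replaced by independent Haar elements.

For a partition $\mu\vdash m$, let $\mu[n]=(n-m,\mu_1,\mu_2,\ldots)$. The
characters $\chi^{\mu[n]}$ with $\mu$ fixed are the \emph{stable}
irreducible characters of $S_n$. With $f^\mu=\chi^\mu(1)$, their degrees
are
\begin{equation}
 \chi^{\mu[n]}(1)=\frac{f^\mu}{m!}\,n^m+O(n^{m-1}).
 \label{eq:degree}
\end{equation}
Throughout, $n\to\infty$, and implied constants may depend on the word and
the tail. The standard character $\theta=\chi^{(n-1,1)}$ is the number of
fixed points minus one. Puder and Parzanchevski
\cite[Theorem~1.8]{PP} prove that, for every non-primitive $w$, there is a
positive integer $c_w$ with
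\begin{equation}
 \Ee_w[\theta]=c_w\,n^{1-\pi(w)}+O(n^{-\pi(w)}).
 \label{eq:PP}
\end{equation}
Hanany and Puder \cite[Conjecture~1.8]{HP} conjectured that every word and
every stable irreducible character satisfy
\begin{equation}
 \Ee_w[\chi]=O\bigl(\chi(1)^{1-\pi(w)}\bigr).
 \tag{HP}\label{eq:HP}
\end{equation}
They also proposed this bound for stable characters of other families of
groups.

Our counterexamples are the following words. Given a nonempty partition
$\alpha=(\alpha_1,\ldots,\alpha_r)$ and an integer $p\ge\max\{3,r+1\}$,
put $g=p-r-1$ and
\begin{equation}
 c=x^{\alpha_1}\prod_{i=2}^r t_ix^{\alpha_i}t_i^{-1}\prod_{j=1}^g y_j^2,
 \qquad w_{\alpha,p}=c^2\,zxz^{-1}.
 \label{eq:words}
\end{equation}
This word involves exactly $p$ generators. Let $b(\mu)$ be the number of
removable boxes of $\mu$.

\begin{mainthm}[Theorem~\ref{thm:asymptotic}]\label{thm:A}
The word $w_{\alpha,p}$ has primitivity rank $p$. If $\alpha$ and $\mu$
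are partitions of the same integer $m\ge1$, then
\[
 \Ee_{w_{\alpha,p}}[\chi^{\mu[n]}]
 =\frac{m!\,b(\mu)\,\chi^\mu(\alpha)}{f^\mu}\,n^{-(m+p-2)}
   +O\bigl(n^{-(m+p-1)}\bigr).
\]
In particular, \eqref{eq:HP} fails for every tail $\mu$ with at least two
boxes.
\end{mainthm}

When $\chi^\mu(\alpha)\ne0$, the mean exceeds the conjectured order by a
factor of order $n^{(m-1)(p-2)}$. For example,
$w=(x^2y^2)^2zxz^{-1}$ has $\pi(w)=3$ and
$\Ee_w[\chi^{(n-2,2)}]\sim2n^{-3}$, whereas \eqref{eq:HP} predicts
$O(n^{-4})$. The second result shows that no word of the same primitivity
rank has a slower rate of decay.

\begin{mainthm}[Theorem~\ref{thm:upper} and Corollary~\ref{cor:optimal}]
\label{thm:B}
If $2\le\pi(w)<\infty$ and $\mu\vdash m\ge1$, then
\[
 \Ee_w[\chi^{\mu[n]}]=O\bigl(n^{-(m+\pi(w)-2)}\bigr).
\]
For every $m\ge1$ and $p\ge2$, this order is attained by a word of
primitivity rank $p$ and the tail $\mu=(m)$.
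\end{mainthm}

The conjecture has a topological counterpart. Wilton \cite{Wilton}
introduced the \emph{stable primitivity rank} $\spi(w)$, whose definition
we recall in Section~\ref{sec:upper}, and conjectured that
$\spi(w)=\pi(w)-1$; see also \cite{PS1}. The third result concerns this
conjecture and the other families of groups.

\begin{mainthm}[Propositions~\ref{prop:stable-rank} and~\ref{prop:other}]
\label{thm:C}
For all $m\ge2$ and $p\ge3$, the word $w=w_{(m),p}$ satisfies
\[
 \spi(w)\le1+\frac{p-2}{m}<p-1=\pi(w)-1.
\]
Moreover, there is a word $u$ with $\pi(u)=4$ such that each of the
families $\mathrm U(n)$, $\mathrm O(n)$, $\mathrm{Sp}(n)$, and
$\mathrm{GL}_n(\mathbb F_q)$ with $q$ fixed has a stable irreducible
character $\chi$ with $\chi(1)\to\infty$ and
$\Ee_u[\chi]\gg\chi(1)^{-5/2}$.
\end{mainthm}

The idea behind Theorem~\ref{thm:A} comes from Guo's study of
symmetric-group representations in a random basis. To control a character
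at the square of a uniform permutation, he decomposes the tensor square,
applies the Frobenius--Schur identity to each constituent, and separates
the constituents of least degree \cite[Proposition~2.13]{Guo}. The words
\eqref{eq:words} are designed so that the same steps compute a word
measure. Averaging over $z$ leaves $\chi(c^2)\chi(x)/\chi(1)$, and we
expand $\chi(c^2)$ over the constituents $\nu$ of the tensor square. Each
of the $p-2$ variables $t_i,y_j$ then contributes $1/\nu(1)$, where the
conjecture would need $1/\chi(1)$. The factor $\chi(x)$ removes the
trivial constituent. The next constituent is $\theta$, whose degree is
$n-1$ however large the tail of $\chi$ may be.

For Theorem~\ref{thm:B}, we write the Haar average as a projection onto
invariant tensors and invert their Gram matrix by a geometric series, as
is standard in Weingarten calculus; compare \cite[Lemma~2.5]{Guo}. Each
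term of the series determines a subgroup containing $w$. The terms for
which $w$ is primitive in that subgroup cancel exactly. The others are
bounded by an Euler-characteristic inequality of Louder and Wilton
\cite{LW2}.

Earlier work gave several bounds in the direction of \eqref{eq:HP}. Nica
\cite{Nica} found the limiting laws of the short cycle counts. For
$\pi(w)\ge2$, Hanany and Puder \cite[Corollary~1.7]{HP} proved the bound
$O(n^{-\pi(w)})$ when $m\ge2$, and Cassidy \cite{Cassidy} proved the bound
$O(n^{-m})$, which is \eqref{eq:HP} for $\pi(w)=2$. Magee and de la Salle
\cite{MdS} obtained related unitary estimates. Ta Shma \cite{TaShma}
recently proved stronger decay for words admitting certain alternating
structures, a class that includes generic words. Puder and Shomroni
\cite{PS1,PS2} related the decay of stable characters to $\spi(w)$. Our
results compare with this work as follows.
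\begin{enumerate}
\item[(i)] \emph{The range of the conjecture.} For
$2\le\pi(w)<\infty$, the bound \eqref{eq:HP} was known for all words when
$m=1$ or $\pi(w)=2$. By Theorem~\ref{thm:A}, it fails for every other pair
of values.
\item[(ii)] \emph{The upper bound.} Theorem~\ref{thm:B} contains the
bounds of Hanany--Puder and Cassidy, and is stronger than both when
$m\ge3$ and $\pi(w)\ge3$.
\item[(iii)] \emph{The method for the upper bound.} Projecting onto the
top constituents of a tensor power follows Cassidy and Magee--de la
Salle. Lemmas~\ref{lem:stacking} and~\ref{lem:dependence} are due to
Louder and Wilton, and we include short proofs in the form we need.
Sorting terms by subgroups goes back to \cite{PP} and is developed in
\cite{HP,PS2}. The geometric series lets us combine these ingredients
without the theory of algebraic extensions.
\end{enumerate}

Section~\ref{sec:squares} contains the exact formulas and the
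counterexamples to \eqref{eq:HP}. It uses only classical character theory
and \eqref{eq:PP}. In Section~\ref{sec:upper}, we prove the upper bound and
treat the stable primitivity rank. We close with an application to cycle
counts and with the questions that these arguments leave open.

\section{Square characters and the counterexamples}\label{sec:squares}

Let $\sigma$ be uniform on $S_n$, let $C_j$ be its number of $j$-cycles,
and write $\langle f,f'\rangle=\Ee[f(\sigma)\overline{f'(\sigma)}]$. We
first recall the description of stable characters by polynomials
\cite[Example~I.7.14]{Macdonald}; see also \cite[Section~3]{Guo}. Give
$C_j$ degree $j$. For $\mu\vdash m$ and $n\ge2m$, the character
$\chi^{\mu[n]}$ equals a polynomial
\[
 q_\mu=\sum_{\alpha\vdash m}\chi^\mu(\alpha)
       \prod_j\frac{C_j^{m_j(\alpha)}}{m_j(\alpha)!}
       +(\text{terms of degree less than }m)
\]
that does not depend on $n$. Here $m_j(\alpha)$ counts the parts of
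$\alpha$ equal to $j$. Column orthogonality in $S_m$ gives, for
$\alpha\vdash m$,
\begin{equation}
 \prod_i\alpha_iC_{\alpha_i}
 =\sum_{\lambda\vdash m}\chi^\lambda(\alpha)\,q_\lambda
  +(\text{terms of degree less than }m).
 \label{eq:top-degree}
\end{equation}
By induction, the $q_\lambda$ with $|\lambda|\le m$ span the polynomials
of degree at most $m$. Two consequences hold for all large $n$. A fixed
polynomial of degree less than $m$ is orthogonal to $\chi^{\mu[n]}$, and
the mean of any fixed polynomial is independent of $n$. Note also that
$C_j(\sigma^a)$ is a fixed linear combination of cycle counts of $\sigma$.

The Frobenius--Schur identity for $S_n$ says that
\begin{equation}
 \Ee[\nu(\sigma^2)]=1\quad\text{for every irreducible character }\nu.
 \label{eq:FS}
\end{equation}
If $\rho_\nu$ affords $\nu$, then Schur's lemma and \eqref{eq:FS} give
\begin{equation}
 \Ee[\rho_\nu(\sigma a\sigma^{-1})]=\frac{\nu(a)}{\nu(1)}\,I
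 \quad(a\in S_n),\qquad
 \Ee[\rho_\nu(\sigma^2)]=\frac1{\nu(1)}\,I.
 \label{eq:Schur}
\end{equation}
Write $\psi^2\chi$ for the class function $a\mapsto\chi(a^2)$, and put
\[
 M_\alpha(\chi,\nu)
 =\Ee\Bigl[\chi(\sigma)\prod_{i=1}^r\nu(\sigma^{\alpha_i})\Bigr].
\]

\begin{proposition}\label{prop:exact}
For every $n$ and every irreducible character $\chi$ of $S_n$,
\begin{equation}
 \Ee_{w_{\alpha,p}}[\chi]
 =\frac1{\chi(1)}\sum_\nu
   \frac{\langle\psi^2\chi,\nu\rangle\,M_\alpha(\chi,\nu)}{\nu(1)^{p-2}},
 \label{eq:exact}
\end{equation}
where $\nu$ runs over the irreducible characters of $S_n$.
\end{proposition}

\begin{proof}
The generator $z$ does not occur in $c$. Averaging over it by
\eqref{eq:Schur}, and then expanding $\psi^2\chi$, gives
\[
 \Ee_{w_{\alpha,p}}[\chi]=\frac{\Ee[\chi(c^2)\chi(x)]}{\chi(1)}
 =\frac1{\chi(1)}\sum_\nu\langle\psi^2\chi,\nu\rangle\,\Ee[\nu(c)\chi(x)].
\]
Given $x$, the factors of $c$ in \eqref{eq:words} are independent. By
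\eqref{eq:Schur}, each $t_i$ contributes the scalar
$\nu(x^{\alpha_i})/\nu(1)$ to the mean of $\rho_\nu(c)$, and each $y_j$
contributes $1/\nu(1)$. There are $r-1+g=p-2$ such variables. Hence
$\Ee[\nu(c)\mid x]=\nu(1)^{2-p}\prod_i\nu(x^{\alpha_i})$, and the formula
follows.
\end{proof}

If $\chi$ is nontrivial, then $M_\alpha(\chi,1)=0$, so the trivial
character makes no contribution. We next evaluate the two coefficients
belonging to the standard character.

\begin{lemma}\label{lem:coefficients}
Let $\mu\vdash m\ge1$ and $\chi=\chi^{\mu[n]}$. For all large $n$,
\[
 \langle\psi^2\chi,\theta\rangle=b(\mu),\qquad
 M_\alpha(\chi,\theta)=\chi^\mu(\alpha)\quad(\alpha\vdash m).
\]
\end{lemma}

\begin{proof}
The character $1+\theta$ is induced from the trivial character of
$S_{n-1}$. By Frobenius reciprocity, $\langle\psi^2\chi,1+\theta\rangle$ is
the mean of $\chi(\tau^2)$ over $\tau\in S_{n-1}$. By \eqref{eq:FS} for
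$S_{n-1}$, this is the number of irreducible summands in the restriction
of $\chi$. The branching rule gives one summand for each removable box of
$\mu[n]$, and there are $b(\mu)+1$ such boxes when $n>2m$. Subtracting
$\langle\psi^2\chi,1\rangle=1$ proves the first identity.

For the second, we have $\theta(\sigma^a)=\sum_{j\mid a}jC_j-1$, whose term
of highest degree is $aC_a$. Thus $\prod_i\theta(\sigma^{\alpha_i})$
differs from the left side of \eqref{eq:top-degree} by a polynomial of
degree less than $m$. Its inner product with $\chi$ is therefore
$\chi^\mu(\alpha)$.
\end{proof}

The tensor square controls the remaining terms. Applying the resulting
estimate to $\chi=\theta$ will also identify the primitivity rank.

\begin{theorem}[Counterexamples]\label{thm:asymptotic}
Let $\alpha\vdash m\ge1$ have $r$ parts, and let $p\ge\max\{3,r+1\}$. Then
$\pi(w_{\alpha,p})=p$, and for every $\mu\vdash m$,
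\begin{equation}
 \Ee_{w_{\alpha,p}}[\chi^{\mu[n]}]
 =\frac{m!\,b(\mu)\,\chi^\mu(\alpha)}{f^\mu}\,n^{-(m+p-2)}
   +O\bigl(n^{-(m+p-1)}\bigr).
 \label{eq:asymptotic}
\end{equation}
If $m\ge2$ and $\chi^\mu(\alpha)\ne0$, then \eqref{eq:HP} fails for this
word and character. For each $\mu$ with $m\ge2$, one may take
$\alpha=(1^m)$.
\end{theorem}

\begin{proof}
Write $w=w_{\alpha,p}$. For the moment, let $\mu$ be a nonempty partition
of any fixed size, and let $V$ afford $\chi=\chi^{\mu[n]}$. Let $c_\nu$ be
the multiplicity of $\nu$ in $V\otimes V$. Since $\psi^2\chi$ is the
character of $\operatorname{Sym}^2V$ minus that of $\Lambda^2V$, we have
$|\langle\psi^2\chi,\nu\rangle|\le c_\nu$. By \eqref{eq:FS},
\[
 \sum_\nu c_\nu=\Ee[\chi(\sigma^2)^2]=O(1),
\]
because the middle expression is the mean of a fixed polynomial.

The polynomial $q_\mu^2$ has degree $2|\mu|$. Hence $c_\nu\ne0$ only if
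$\nu=\chi^{\lambda[n]}$ with $|\lambda|\le2|\mu|$. For these finitely many
tails, $M_\alpha(\chi,\nu)$ is again the mean of a fixed polynomial, so it
is bounded. Apart from $1$ and $\theta$, all these constituents satisfy
$\nu(1)\gg n^2$, by \eqref{eq:degree}. The trivial constituent contributes
zero. Proposition~\ref{prop:exact} and Lemma~\ref{lem:coefficients} now
give
\begin{equation}
 \Ee_w[\chi]=\frac1{\chi(1)}
 \left(\frac{b(\mu)\,M_\alpha(\chi,\theta)}{(n-1)^{p-2}}
       +O\bigl(n^{-2(p-2)}\bigr)\right).
 \label{eq:leading}
\end{equation}
When $|\mu|=m$, substitute $M_\alpha(\chi,\theta)=\chi^\mu(\alpha)$ and
\eqref{eq:degree}. Since $p\ge3$, this proves \eqref{eq:asymptotic}.

For $\mu=(m)$, the leading coefficient in \eqref{eq:asymptotic} is
nonzero. A primitive word has uniformly distributed values, so $w$ is not
primitive. It involves $p$ generators, and thus $\pi(w)\le p$. On the other
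hand, \eqref{eq:leading} with $\mu=(1)$ gives $\Ee_w[\theta]=O(n^{1-p})$.
Comparison with \eqref{eq:PP} yields $\pi(w)\ge p$.

Finally, \eqref{eq:HP} would give the bound $O(n^{-m(p-1)})$. This is
incompatible with a nonzero leading term in \eqref{eq:asymptotic} when
$m\ge2$, because $m(p-1)-(m+p-2)=(m-1)(p-2)>0$.
\end{proof}

\begin{example}[A word of length eleven]\label{ex:eleven}
Take $\alpha=(2)$ and $p=3$, so that $w=(x^2y^2)^2zxz^{-1}$. Here
$M_\alpha(\chi,\nu)=\langle\psi^2\nu,\chi\rangle$, and
\[
 \psi^2\theta=C_1+2C_2-1=1+\theta+\chi^{(n-2,2)}-\chi^{(n-2,1,1)}.
\]
For $n\ge5$, each of the last three characters $\nu$ has
$\langle\psi^2\nu,\theta\rangle=1$. Formula \eqref{eq:exact} therefore gives
\[
 \Ee_w[\theta]=\frac1{n-1}
 \left(\frac1{n-1}+\frac2{n(n-3)}-\frac2{(n-1)(n-2)}\right)\sim n^{-2},
\]
so $\pi(w)=3$. For $\chi=\chi^{(n-2,2)}$, both coefficients of the term
$\nu=\theta$ equal one. Hence
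\[
 \Ee_w[\chi^{(n-2,2)}]=\frac{2}{n(n-1)(n-3)}+O(n^{-4}).
\]
\end{example}

For other groups, it is convenient to replace the square $c^2$ by a
commutator $[c,y]=cyc^{-1}y^{-1}$. All coefficients then become
multiplicities, so a single constituent gives a lower bound.

\begin{proposition}\label{prop:other}
Let $u=[xtxt^{-1},y]\,zxz^{-1}$. For every irreducible character $\chi$ of
a compact group,
\begin{equation}
 \Ee_u[\chi]=\frac1{\chi(1)^2}\sum_\nu
 \frac{\langle\chi\bar\chi,\nu\rangle\,\langle\nu^2,\bar\chi\rangle}{\nu(1)}.
 \label{eq:positive}
\end{equation}
We have $\pi(u)=4$. Each of the families $\mathrm U(n)$, $\mathrm O(n)$,
$\mathrm{Sp}(n)$, and $\mathrm{GL}_n(\mathbb F_q)$ with $q$ fixed has a
stable irreducible character with $\chi(1)\to\infty$ and
$\Ee_u[\chi]\gg\chi(1)^{-5/2}$.
\end{proposition}

\begin{proof}
The first identity in \eqref{eq:Schur} holds in every compact group.
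Applying it to $z$ and then to $y$ gives
$\Ee_u[\chi]=\chi(1)^{-2}\Ee[|\chi(xtxt^{-1})|^2\chi(x)]$. Expand
$\chi\bar\chi$ into irreducible characters. The mean of $\nu(xtxt^{-1})$
over $t$ is $\nu(x)^2/\nu(1)$, which proves \eqref{eq:positive}.

In $S_n$ we have $\theta^2=1+\theta+\chi^{(n-2,2)}+\chi^{(n-2,1,1)}$. The
multiplicities in \eqref{eq:positive} are bounded when $\chi=\theta$, so
$\Ee_u[\theta]=n^{-3}+O(n^{-4})$. Thus $u$ is not primitive, and
$\pi(u)=4$ by \eqref{eq:PP}.

Every term in \eqref{eq:positive} is nonnegative. It now suffices to find,
in each family, real stable irreducible characters $\chi,\nu$ of growing
degree such that $\chi$ occurs in $\nu^2$, $\nu$ occurs in $\chi^2$, and
$\chi(1)\asymp\nu(1)^2$.

For the three compact Lie groups, let $\nu$ be the adjoint character on
$\mathfrak{sl}_n$, $\mathfrak{so}_n$, or $\mathfrak{sp}_{2n}$. Let $\chi$
be the constituent of $\nu^2$ with twice the highest weight of $\nu$. Its
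label is $(2,0,\ldots,0,-2)$, $(2,2)$, or $(4)$, respectively. The degrees
of $\nu$ and $\chi$ have orders $n^2$ and $n^4$. If $V$ affords $\chi$, the
differential of the representation embeds the simple Lie algebra
equivariantly in $\operatorname{End}V$. Hence $\nu$ occurs in $\chi^2$.

For $\mathrm{GL}_n(\mathbb F_q)$, let $\omega_j$ be the permutation
character on $j$-dimensional subspaces. Take the irreducible unipotent
characters $\nu=\omega_1-1$ and $\chi=\omega_2-\omega_1$, whose degrees
have orders $q^n$ and $q^{2n}$. Two distinct lines span a plane, so
$\omega_2$ is contained in $\omega_1^2=(1+\nu)^2$. Hence $\chi$ occurs in
$\nu^2$. Let $L$ be the stabilizer of a line. Then
$\langle\chi|_L,\nu|_L\rangle=\langle\chi\nu,1+\nu\rangle>0$. Since
$\chi(1)>\nu(1)$, the restriction $\chi|_L$ is reducible. Therefore
$\langle\chi^2,\nu\rangle=\langle\chi|_L,\chi|_L\rangle-1>0$.
\end{proof}

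\section{The optimal decay rate}\label{sec:upper}

We now consider an arbitrary nontrivial word $w$ that is not a proper
power. After conjugation, we may assume that it is cyclically reduced. We
first establish an inequality for graphs. We then expand the character
mean so that each term is bounded in terms of one of these graphs.

Our graphs are finite, and their edges are directed and labelled by
generators. Write $e^-$ and $e^+$ for the source and target of an edge $e$.
The \emph{excess} $\ex(\Gamma)$ is the number of edges minus the number of
vertices. A graph is \emph{folded} if distinct edges with the same label
have distinct sources and distinct targets. Let $S$ be the based cycle
spelling $w$, in which an inverse letter is an edge traversed backwards.
It is folded. Denote its edge set by $E$.

We consider only edge partitions in which each block has a single label.
For such a partition $\cE$ of $E$, form $S/\cE$ by identifying the edges in
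each block, preserving direction and making only the forced vertex
identifications. Call $\cE$ folded if $S/\cE$ is folded. The partition
$\cF_0$ of $E$ by labels is an example.

We recall two facts from Stallings \cite{Stallings}. First, repeatedly
identifying equally labelled edges with a common source or a common target
produces the finest folded partition coarser than $\cE$. Each step removes
one edge and at most one vertex, so it cannot increase the excess. Second,
if $\cF$ is folded, then reading labels identifies the fundamental group of
$S/\cF$ with a subgroup $H_\cF\le F$. This subgroup contains $w$ and has
rank $\ex(S/\cF)+1$. If a folded partition $\cF'$ refines $\cF$, written
$\cF'\le\cF$, then $H_{\cF'}\le H_\cF$.

The order in the following lemma is a \emph{stacking} in the sense of
Louder and Wilton \cite{LW1}.

\begin{lemma}\label{lem:stacking}
The vertices of $S$ have a total order such that $e_1^-<e_2^-$ if and only
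if $e_1^+<e_2^+$, whenever $e_1$ and $e_2$ have the same label.
\end{lemma}

\begin{proof}
Consider the total preorders in which $e_1^-\preceq e_2^-$ is equivalent to
$e_1^+\preceq e_2^+$ for equally labelled edges. The preorder with one
equivalence class is among them. Choose one with the greatest number of
classes. Form a graph $W$ by collapsing each class to a vertex and
identifying equally labelled edges with equivalent sources. The cycle $S$
runs over every edge of $W$ without backtracking. Thus $W$ is connected,
and all its degrees are at least two.

Suppose $W$ is not a cycle. Then $\dim H^1(W;\R)\ge2$, so there is a real
function $\phi$ on its edges that is not a coboundary and has signed sum
zero along $S$. Its pullback to $S$ has the form $h(e^+)-h(e^-)$. Use $h$ to
break ties in the preorder. Equally labelled edges with equivalent sources
have the same value of $\phi$, so the refined preorder still has the
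required property. By maximality, $h$ is constant on each class. This makes
$\phi$ a coboundary, a contradiction.

Hence $W$ is a cycle covered by $S$. The covering has degree one because
$w$ is not a proper power. Every class is therefore a single vertex.
\end{proof}

Let $\widetilde S\to S$ be an $m$-sheeted covering, not necessarily
connected. Call a partition $P$ of the edges of $\widetilde S$
\emph{admissible} if each block consists of at least two equally labelled
edges lying over distinct edges of $S$. Call $P$ \emph{compatible} with
$\cE$ if each block of $P$ lies over a single block of $\cE$. The next
lemma is the case of the dependence theorem of Louder and Wilton
\cite{LW2} that we need.

\begin{lemma}\label{lem:dependence}
Let $P$ be admissible, and let $\cE$ be the finest partition of $E$ with
which it is compatible. Then
\[
 \ex(\widetilde S/P)\ge\ex(S/\cE)+m-1.
\]
\end{lemma}

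\begin{proof}
There is equality when $m=1$, so assume $m\ge2$. Choose a stacking, and
order the edges of each label by their sources. The reversed order is also
a stacking.

We obtain $S/\cE$ from $\widetilde S/P$ by identifying the images of the
$m$ lifts of each vertex and each edge of $S$. Carry out the
identifications in increasing order, separately for vertices and for edges.
For a vertex or edge $s$ of $S$, let $\kappa(s)$ be the number of distinct
classes containing its lifts just before its turn. That step reduces the
number of classes by $\kappa(s)-1$. Since $S$ has equally many vertices and
edges,
\[
 \ex(\widetilde S/P)-\ex(S/\cE)=\sum_e\kappa(e)-\sum_v\kappa(v).
\]

Suppose two lifts of $e$ have been identified before the turn of $e$. They
are then joined by a chain of blocks of $P$ and fibers of lower edges with
the same label. The sources of these edges precede $e^-$, and their targets
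precede $e^+$. Thus the sources of the two lifts are identified before the
turn of $e^-$, and their targets before that of $e^+$. It follows that
$\kappa(e^\pm)\le\kappa(e)$. Writing $e_v,e_v'$ for the two edges at $v$,
we have $\kappa(v)\le\min\{\kappa(e_v),\kappa(e_v')\}$, and so
\begin{equation}
 \sum_e\kappa(e)-\sum_v\kappa(v)
 \ge\frac12\sum_v|\kappa(e_v)-\kappa(e_v')|
 \ge\max_e\kappa(e)-\min_e\kappa(e).
 \label{eq:variation}
\end{equation}
The lifts of an edge lie in distinct blocks. Hence the lowest edge of any
label has $\kappa=m$.

It remains to find an edge with $\kappa=1$. Consider the incidence graph
between $E$ and the blocks of $P$. It is simple and bipartite, and all its
degrees are at least two. It therefore has a $2$-connected component $Z$
that contains a cycle and at most one cut vertex of the incidence graph.
The component $Z$ contains at least two elements of $E$, all with the same
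label. Either the highest or the lowest of them is not a cut vertex. After
reversing the stacking if necessary, we may assume that this holds for the
highest one, $e$. All $m$ neighbors of $e$ lie in $Z$, and $Z-e$ is
connected. These neighbors are therefore joined through edges lower than
$e$. Thus $\kappa(e)=1$, and \eqref{eq:variation} completes the proof.
\end{proof}

We turn to the representation. Fix $\mu\vdash m\ge1$, and take $n$ large.
Let $\rho$ be the permutation representation on $U=(\R^n)^{\otimes m}$,
which we identify with the functions on $[n]^m$. For $\lambda\vdash m$, let
$Q_\lambda$ be the orthogonal projection onto the $\lambda[n]$-isotypic
component, and put $Q=\sum_{\lambda\vdash m}Q_\lambda$. The character of
$U$ is $C_1^m$. By \eqref{eq:top-degree}, it contains $\chi^{\lambda[n]}$
with multiplicity $f^\lambda$. Using \eqref{eq:degree} and
$\sum_\lambda(f^\lambda)^2=m!$, we obtain
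\begin{equation}
 \Tr(Q_\mu\rho(a))=f^\mu\chi^{\mu[n]}(a)\quad(a\in S_n),\qquad
 \Tr Q=n^m+O(n^{m-1}).
 \label{eq:traces}
\end{equation}
None of these characters occurs in $C_1^{m-1}$. Hence each $Q_\lambda$
annihilates the functions that are independent of a given coordinate, as
well as those supported where two given coordinates agree. Indeed, both
subspaces are copies of $(\R^n)^{\otimes(m-1)}$.

\begin{lemma}\label{lem:entries}
For $I,J\in[n]^m$, put
\[
 K(I,J)=\sum_{\tau\in S_m}\prod_{i=1}^m
        \Bigl(\one_{\{I_i=J_{\tau(i)}\}}+\frac1n\Bigr).
\]
Then $Q_\lambda(I,J)=O(K(I,J))$ for every $\lambda\vdash m$, uniformly in
$I$ and $J$.
\end{lemma}

\begin{proof}
The matrix $Q_\lambda$ is symmetric, and its entries have absolute value at
most one. By the preceding observation, an entry vanishes if either tuple
has a repeated coordinate. Also, the entries sum to zero when one
coordinate of $J$ runs over $[n]$.

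Suppose neither tuple has a repeated coordinate, and let $j$ be the number
of coordinates of $J$ that do not occur in $I$. If $j\ge1$, vary one such
coordinate. At least $n-2m$ of its values give the entry $Q_\lambda(I,J)$,
because $Q_\lambda$ commutes with $S_n$. Every other nonzero entry comes
from a value occurring in $I$. There are at most $m$ of these, and each
replaces $j$ by $j-1$. Induction gives
$|Q_\lambda(I,J)|\le(m/(n-2m))^j$. Choosing $\tau$ to match the common
coordinates shows that $K(I,J)\ge n^{-j}$.
\end{proof}

For a folded partition $\cF$, assign an independent uniform permutation to
each block, and let $\sigma_e$ be the permutation assigned to the block of
$e$. Multiply these permutations around $S$, inverting those on backward
edges, and call the product $\sigma_\cF$. Define
\[
 \Phi(\cF)=\Ee\Tr(Q_\mu\rho(\sigma_\cF)).
\]
Then $\Phi(\cF_0)=f^\mu\Ee_w[\chi^{\mu[n]}]$. In general, $\sigma_\cF$ is
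the image of $w$ under a uniform random homomorphism $H_\cF\to S_n$, as one
sees by conditioning on the edges of a spanning tree of $S/\cF$. In
particular,
\begin{equation}
 \Phi(\cF)=0\quad\text{if $w$ is primitive in }H_\cF.
 \label{eq:primitive-zero}
\end{equation}

To use \eqref{eq:primitive-zero}, we need an expansion of $\Phi(\cF)$ whose
individual terms do not depend on $\cF$. Attach an index $I_e\in[n]^m$ to
the source end of each edge and an index $J_e\in[n]^m$ to its target end.
For a vertex $v$, let $Q_\mu[v]$ be the entry of $Q_\mu$ at the two indices
meeting at $v$. Define a bilinear form on $U^{\otimes E}$ by
\[
 A(\xi,\eta)=\sum_{(I_e),(J_e)}
   \xi\bigl((I_e)_e\bigr)\,\eta\bigl((J_e)_e\bigr)\prod_vQ_\mu[v].
\]
Since $Q_\mu Q=Q_\mu$, this form is unchanged if $Q^{\otimes E}$ is applied
to either argument.

Regard $E\times[m]$ as a set of $m$ strands above each edge. Admissibility
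and compatibility make sense for its partitions, since they do not depend
on how the strands are joined into a covering. For a partition $P$ of
$E\times[m]$, let $\delta_P\in U^{\otimes E}$ be $n^{-|P|/2}$ times the
indicator of the maps $E\times[m]\to[n]$ that are constant on each block.
This is a unit vector. Put $\xi_P=Q^{\otimes E}\delta_P$, and for admissible
$P,P'$ put
\[
 B(P,P')=\one_{\{P=P'\}}-\langle\xi_P,\xi_{P'}\rangle.
\]
A \emph{chain} of length $k\ge0$ is any sequence $\bP=(P_0,\ldots,P_k)$ of
admissible partitions. Its weight is
\[
 \wt(\bP)=A(\delta_{P_0},\delta_{P_k})\prod_{j=1}^kB(P_{j-1},P_j).
\]
Let $\cF(\bP)$ be the finest folded partition with which every $P_j$ is
compatible.

\begin{proposition}\label{prop:expansion}
We have $B(P,P')=O(n^{-1/2})$. For all large $n$ and every folded $\cF$,
\begin{equation}
 \Phi(\cF)=\sum_{\bP:\ \cF(\bP)\le\cF}\wt(\bP),
 \label{eq:expansion}
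\end{equation}
and the series converges absolutely.
\end{proposition}

\begin{proof}
Let $P$ be admissible, and let $Q^{(e)}$ denote $Q$ acting on the tensor
factor indexed by $e$. The $m$ strands above $e$ lie in distinct blocks,
and each of these blocks contains a strand above another edge. Expanding
the inner product therefore gives
\[
 \langle\delta_P,Q^{(e)}\delta_P\rangle=n^{-m}\Tr Q=1-O(1/n),
\]
by \eqref{eq:traces}. Consequently
$\|\xi_P-\delta_P\|\le\sum_e\|\delta_P-Q^{(e)}\delta_P\|=O(n^{-1/2})$. For
$P\ne P'$, we also have
\[
 \langle\delta_P,\delta_{P'}\rangle
 =n^{|P\vee P'|-(|P|+|P'|)/2}\le n^{-1/2}.
\]
Together these estimates prove the bound on $B$.

The projection $Q_\mu$ commutes with $\rho$, so we may insert it between
every two consecutive factors in the trace defining $\Phi(\cF)$. Since
$\rho(a^{-1})=\rho(a)^T$, we obtain
\[
 \Phi(\cF)=\sum_{(I_e),(J_e)}\Pi\bigl((I_e)_e,(J_e)_e\bigr)\prod_vQ_\mu[v],
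 \qquad \Pi=Q^{\otimes E}\,\Ee\bigotimes_e\rho(\sigma_e).
\]
The expectation in $\Pi$ is the orthogonal projection onto the tensors
invariant under one copy of $S_n$ for each block of $\cF$. These tensors
are spanned by the $\delta_P$ with $P$ compatible with $\cF$. Thus $\Pi$ is
the orthogonal projection onto the span of the corresponding $\xi_P$.

If $P$ has a singleton block, then $\delta_P$ is independent of one
coordinate. If a block contains two strands above the same edge, then
$\delta_P$ is supported where those coordinates agree. In both cases
$\xi_P=0$, so only admissible partitions are needed. Their Gram matrix is
$I-B_\cF$, where $B_\cF$ is the submatrix of $B$ indexed by the partitions
compatible with $\cF$. Its size does not depend on $n$. For large $n$, the
geometric series for its inverse converges absolutely, and
\[
 \Pi=\sum_{k\ge0}\sum_{P,P'}B_\cF^{\,k}(P,P')\,\xi_P\xi_{P'}^T.
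\]
Substitute this into the formula for $\Phi(\cF)$ and use
$A(\xi_P,\xi_{P'})=A(\delta_P,\delta_{P'})$. Expanding the matrix powers
gives \eqref{eq:expansion}.
\end{proof}

A chain can be viewed as a single admissible partition above a subdivision
of $S$. This allows us to apply Lemma~\ref{lem:dependence} to each term of
the series.

\begin{lemma}\label{lem:weight}
For each fixed chain $\bP$, with $H=H_{\cF(\bP)}$,
\[
 \wt(\bP)=O\bigl(n^{-(m+\rk H-2)}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\bP=(P_0,\ldots,P_k)$. Subdivide each edge $e$ of $S$ into edges
$(e,0),\ldots,(e,k)$, numbered from source to target. If $e$ has label $x$,
give $(e,j)$ a new label $x_j$. The resulting cycle $S'$ spells a
cyclically reduced word. This word is not a proper power, since it maps to
$w$ when $x_0\mapsto x$ and $x_j\mapsto1$ for $j\ge1$. Place $P_j$ on the
strands above the edges $(e,j)$. Together these partitions form an
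admissible partition $P$ of the strands above $S'$.

The vectors $\delta_{P_j}$ have nonnegative entries. The entries of $Q$,
$Q_\mu$, and the identity matrix are all $O(K(I,J))$, by
Lemma~\ref{lem:entries}. Therefore
\[
 B(P_{j-1},P_j)
 =O\bigl(\langle\delta_{P_{j-1}},K^{\otimes E}\delta_{P_j}\rangle\bigr),
\]
and $A(\delta_{P_0},\delta_{P_k})$ is bounded by a constant times the same
sum with $K$ in place of $Q_\mu$. Multiply these bounds. Each
$\delta_{P_j}$ occurs twice, once at the sources and once at the targets of
the edges $(e,j)$. There is one factor $K$ at each vertex of $S'$.

Now expand the sum over $\tau\in S_m$ in every factor $K$. A choice of these
permutations joins the strands into an $m$-sheeted covering
$\widetilde S'$ of $S'$. Define an auxiliary multigraph $\Lambda$ with two
nodes for each block of $P$, its source and its target. For each vertex of
$\widetilde S'$, join the nodes containing the two strand ends that meet
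there. The components of $\Lambda$ are the vertices of
$\Gamma=\widetilde S'/P$. The contribution of the chosen permutations is
\[
 n^{-|P|}\sum_{f}\ \prod_{\{a,a'\}}
 \Bigl(\one_{\{f(a)=f(a')\}}+\frac1n\Bigr),
\]
where $f$ runs over the maps from the nodes of $\Lambda$ to $[n]$ and the
product is over its edges. Expand this product. Choosing $1/n$ at an edge
deletes that constraint and creates at most one new component. Hence each
resulting sum over $f$ is at most $n^{N}$, where $N$ is the number of
vertices of $\Gamma$. Since $\Gamma$ has $|P|$ edges, the contribution is
$O(n^{-\ex(\Gamma)})$.

Let $\cE'$ be the finest edge partition of $S'$ with which $P$ is
compatible. In a folded quotient of $S'$, identifying $(e,j)$ with $(e',j)$
for one $j$ forces the same identification for every $j$. Thus folding
$S'/\cE'$ produces the subdivision of $S/\cF(\bP)$. Lemma~\ref{lem:dependence},
applied to $S'$, gives
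\[
 \ex(\Gamma)\ge\ex(S'/\cE')+m-1
 \ge\ex(S/\cF(\bP))+m-1=m+\rk H-2.
\]
The number of choices of permutations does not depend on $n$, so the lemma
follows.
\end{proof}

\begin{theorem}[General decay bound]\label{thm:upper}
If $2\le\pi(w)<\infty$ and $\mu\vdash m\ge1$, then
\[
 \Ee_w[\chi^{\mu[n]}]=O\bigl(n^{-(m+\pi(w)-2)}\bigr).
\]
\end{theorem}

\begin{proof}
For folded $\cF$, let $R(\cF)$ be the sum of the weights of the chains with
$\cF(\bP)=\cF$. Proposition~\ref{prop:expansion} says that
\[
 \Phi(\cF)=\sum_{\cF'\le\cF,\ \cF'\text{ folded}}R(\cF').
\]
Suppose $w$ is primitive in $H_\cF$. By the Kurosh subgroup theorem, it is
primitive in every subgroup of $H_\cF$ that contains it. This includes
$H_{\cF'}$ for each $\cF'$ in the sum. Equation \eqref{eq:primitive-zero}
and induction on the refinement order therefore give $R(\cF)=0$.

Consequently $f^\mu\Ee_w[\chi^{\mu[n]}]=\Phi(\cF_0)$ is the sum of
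$\wt(\bP)$ over the chains for which $w$ is not primitive in
$H_{\cF(\bP)}$. Each of these subgroups has rank at least $\pi(w)$. By
Lemma~\ref{lem:weight}, each such chain satisfies the asserted bound.

It remains to sum over the chains. We have the crude estimate
$|A(\delta_P,\delta_{P'})|\le n^{2m|E|}$, and the number of admissible
partitions is independent of $n$. Since the entries of $B$ are
$O(n^{-1/2})$, the chains of length at least $k_0$ have total absolute
weight $O(n^{2m|E|-k_0/2})$. Fix $k_0$ large enough to make this
$O(n^{-(m+\pi(w)-2)})$. Only finitely many shorter chains remain.
\end{proof}

We can now compare the two sections. Let $D(\mu)$ be the number of boxes on
the main diagonal of $\mu$.

\begin{corollary}\label{cor:optimal}
Let $\mu\vdash m\ge1$, and suppose that $p=2$ or $p\ge D(\mu)+1$. The
largest exponent $a$ such that $\Ee_w[\chi^{\mu[n]}]=O(n^{-a})$ for every
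word of primitivity rank $p$ is $a=m+p-2$. For $\mu=(m)$, this holds for all
$p\ge2$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:upper} gives the bound. For $p=2$, take $w=x^2y^2$. By
\eqref{eq:Schur}, it has $\Ee_w[\chi]=1/\chi(1)$ for every irreducible
$\chi$, and so $\pi(w)=2$ by \eqref{eq:PP}. For $p\ge3$, let $\alpha$
consist of the hook lengths of the $D(\mu)$ diagonal boxes. The
Murnaghan--Nakayama rule gives $\chi^\mu(\alpha)=\pm1$. By
Theorem~\ref{thm:asymptotic}, the word $w_{\alpha,p}$ attains the bound.
\end{proof}

The graphs above also define the stable primitivity rank
\cite{Wilton,PS1}. For a nontrivial word that is not a proper power,
$\spi(w)$ is the infimum of $\ex(\Gamma)/m$ over all $m$-sheeted coverings
$\widetilde S\to S$ and all label-preserving surjections
$\widetilde S\to\Gamma$ onto folded graphs that satisfy three conditions.
The map must be injective on each fiber of the covering. No component of
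$\Gamma$ may be a cycle. Finally, the fundamental group of no component may
have a nontrivial free-product decomposition in which each loop coming from
$\widetilde S$ is conjugate into a factor. Restricting to $m=1$ gives
$\pi(w)-1$. For our words, we can write down a graph whose excess is the
exponent in Theorem~\ref{thm:asymptotic}.

\begin{proposition}\label{prop:stable-rank}
For $m\ge2$ and $p\ge3$, the word $w=w_{(m),p}$ has $\pi(w)=p$ and
$\spi(w)\le1+(p-2)/m$.
\end{proposition}

\begin{proof}
The primitivity rank was found in Theorem~\ref{thm:asymptotic}. Here
$w=c^2zxz^{-1}$, with $c=x^my_1^2\cdots y_g^2$ and $g=p-2$. To build
$\Gamma$, start with a directed $x$-cycle on vertices $v_0,\ldots,v_{m-1}$.
Attach loops labelled $y_1,\ldots,y_g$ at $o_0=v_0$. For $1\le j<m$, take a
disjoint cycle spelling $c$, based at a new vertex $o_j$. Finally, add a
$z$-edge from $o_j$ to $v_j$ for each $0\le j<m$. The graph is connected and
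folded, and $\ex(\Gamma)=g+m=m+p-2$.

Reading $w$ from $o_j$ leads to $o_{j+1}$, with indices taken modulo $m$.
Hence the cycle spelling $w^m$ maps onto $\Gamma$. The map is injective on
the fiber over the base vertex. Since $\Gamma$ is folded, it is injective on
every fiber.

The fundamental group at $o_0$ has the basis
\[
 X=x^m,\quad y_1,\ldots,y_g,\quad z,\quad
 Y_j=(zx^jz^{-1})\,c\,(zx^jz^{-1})^{-1}\quad(1\le j<m).
\]
In this basis,
\[
 w^m=(Xy_1^2\cdots y_g^2)^2\,Y_1^2\cdots Y_{m-1}^2\,zXz^{-1}.
\]
The Whitehead graph of a cyclically reduced word has the basis elements and
their inverses as vertices, with an edge $\{a,b^{-1}\}$ for each cyclically
consecutive pair of letters $ab$. If the word is conjugate into a proper
free factor, then this graph is disconnected or has a cut vertex
\cite{Whitehead,StallingsWhitehead}. Our graph contains the Hamiltonian
cycle
\[
 X,\ y_1^{-1},\ y_1,\ \ldots,\ y_g^{-1},\ y_g,\
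 Y_1^{-1},\ Y_1,\ \ldots,\ Y_{m-1}^{-1},\ Y_{m-1},\
 z^{-1},\ X^{-1},\ z,\ X.
\]
Thus $w^m$ is conjugate into no proper free factor. All three conditions
hold, and $\spi(w)\le(m+p-2)/m$.\end{proof}

Words that are not proper powers satisfy $\spi(w)\ge1$
\cite{HW,LW1}. The infimum of $\spi$ over the words of any given finite
primitivity rank $p\ge3$ is therefore one. Likewise, letting $m$ grow in
Theorem~\ref{thm:asymptotic} shows that Cassidy's bound $O(\chi(1)^{-1})$
cannot be replaced by $O(\chi(1)^{-a})$ for any $a>1$ depending only on the
finite value of $\pi(w)$.

\begin{example}[The mean number of $m$-cycles]\label{ex:cycles}
The class function $mC_m$ has Frobenius characteristic $p_mh_{n-m}$. For
$n\ge2m$, the Murnaghan--Nakayama rule gives
\[
 mC_m=1+\sum_{\mu\vdash m}\chi^\mu\bigl((m)\bigr)\,\chi^{\mu[n]}.
\]
By Theorem~\ref{thm:upper}, every word with $2\le\pi(w)<\infty$ satisfies
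\[
 \Ee_w[C_m]=\frac1m+O\bigl(n^{-(m+\pi(w)-2)}\bigr).
\]
For $m\ge3$, this improves the error $O(n^{-\pi(w)})$ of
\cite[Corollary~1.5]{HP}. It cannot be improved further. Indeed, for
$w=w_{(m),p}$, Theorem~\ref{thm:asymptotic} shows that the coefficient of
$n^{-(m+p-2)}$ is $(m-1)!\sum_\mu b(\mu)/f^\mu>0$, where the sum is over the
hooks of size $m$.
\end{example}

These results determine the best exponent in terms of the size of the tail
and the primitivity rank. They do not determine it for every individual
tail. Corollary~\ref{cor:optimal} omits the range $3\le p\le D(\mu)$, whose
first case is $\mu=(3,3,3)$ and $p=3$. For the other families of groups,
Proposition~\ref{prop:other} disproves \eqref{eq:HP} but does not identify
the optimal rate.

Nor do the examples address Heuer's conjecture
$2\operatorname{scl}(w)\ge\pi(w)-1$ for stable commutator length
\cite{Heuer}, which Wilton's conjecture would have implied. None of our
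words lies in the commutator subgroup. Proposition~\ref{prop:stable-rank}
does show that Heuer's inequality cannot be obtained from a general lower
bound for $\spi(w)$ in terms of $\pi(w)$.

\begin{thebibliography}{99}

\bibitem{Cassidy}
E.~Cassidy, \emph{Random permutations acting on $k$-tuples have
near-optimal spectral gap and $k=\mathrm{poly}(n)$}, arXiv:2412.13941.

\bibitem{Guo}
J.~Guo, \emph{Conditional Gaussian limits and character laws for randomized
symmetric-group representations}, arXiv preprint, November 2026.

\bibitem{HP}
L.~Hanany and D.~Puder, \emph{Word measures on symmetric groups},
Int. Math. Res. Not. (2023); arXiv:2009.00897.

\bibitem{HW}
J.~Helfer and D.~T. Wise, \emph{Counting cycles in labeled graphs: the
nonpositive immersion property for one-relator groups},
Int. Math. Res. Not. (2016), 2813--2827.

\bibitem{Heuer}
N.~Heuer, \emph{Constructions in stable commutator length and bounded
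cohomology}, D.Phil. thesis, University of Oxford, 2019.

\bibitem{LW1}
L.~Louder and H.~Wilton, \emph{Stackings and the $W$-cycles conjecture},
Canad. Math. Bull. \textbf{60} (2017), 604--612.

\bibitem{LW2}
L.~Louder and H.~Wilton, \emph{Negative immersions for one-relator groups},
Duke Math. J. \textbf{171} (2022), 547--594.

\bibitem{Macdonald}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{MdS}
M.~Magee and M.~de la Salle, \emph{Strong asymptotic freeness of Haar
unitaries in quasi-exponential dimensional representations},
arXiv:2409.03626.

\bibitem{Nica}
A.~Nica, \emph{On the number of cycles of given length of a free word in
several random permutations}, Random Structures Algorithms \textbf{5}
(1994), 703--730.

\bibitem{Puder}
D.~Puder, \emph{Primitive words, free factors and measure preservation},
Israel J. Math. \textbf{201} (2014), 25--73.

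\bibitem{PP}
D.~Puder and O.~Parzanchevski, \emph{Measure preserving words are
primitive}, J. Amer. Math. Soc. \textbf{28} (2015), 63--97.

\bibitem{PS1}
D.~Puder and Y.~Shomroni, \emph{Stable invariants and their role in word
measures on groups}, arXiv:2311.17733.

\bibitem{PS2}
D.~Puder and Y.~Shomroni, \emph{Stable invariants of words from random
symmetric groups}, preprint, 2025.

\bibitem{Stallings}
J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math.
\textbf{71} (1983), 551--565.

\bibitem{StallingsWhitehead}
J.~R. Stallings, \emph{Whitehead graphs on handlebodies}, in Geometric
Group Theory Down Under, de Gruyter, 1999, 317--330.

\bibitem{TaShma}
N.~Ta Shma, \emph{Cycle counting and character expectations using
alternating structures}, arXiv:2608.27593.

\bibitem{Whitehead}
J.~H.~C. Whitehead, \emph{On certain sets of elements in a free group},
Proc. London Math. Soc. (2) \textbf{41} (1936), 48--56.

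\bibitem{Wilton}
H.~Wilton, \emph{Rational curvature invariants}, preprint, 2022.

\end{thebibliography}
\end{document}
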